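\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\def\G{{\mathcal G}}
\def\luc{{\mathsf{LUC}}}
\def\uc{{\mathsf{UC}}(\G)}
\def\rp{\mathsf{RP}(\G)}
\def\Lip{\mathsf{Lip}}
\def\BLip{\mathsf{BLip}^+}
\def\lu{{{\luc}(\G)^*}}
\def\GL{\G^{\luc}}
\def\UMeas{\mathsf{M_u}}
\def\F{{\mathcal F}}
\def\U{{\mathcal U}}
\def\V{{\mathcal V}}
\def\N{{\mathcal N}}
\def\J{{\mathcal J}}
\def\eps{\varepsilon}

\title{\bf The topological centre of the uniform compactification
of a general topological group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The uniform compactification $\GL$ of a topological group $\G$, also
called its greatest ambit, is a right topological semigroup.
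Lau and Pym proved that its topological centre is $\G$ when $\G$ is
locally compact, and Pachl asked whether for every topological group
the centre is the completion of $\G$ in its right uniformity.
We prove that this is so for every topological group whose index of
boundedness lies below the first measurable cardinal, and hence for all
topological groups if there is no measurable cardinal.
Nothing else is assumed about the group.
Instead of a factorization theorem, which is not known in this
generality, the proof uses translations supplied by the central element
itself.
\end{abstract}

\section{Introduction}

The Banach algebra $\lu$ of a topological group $\G$ contains the uniform
compactification $\GL$ as a compact subsemigroup. In both, multiplication
is $w^*$-continuous in the left variable, and the topological centre
problem asks for the elements $p$ such that $q\mapsto pq$ is
continuous as well. For arbitrary groups the study of this continuity
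goes back to Csisz\'ar \cite{csiszar}. The expected centres are the space
$\UMeas(\G)$ of uniform measures for $\lu$, and the right completion
$\widehat\G=\UMeas(\G)\cap\GL$ for $\GL$; these are Questions~2 and~3
of Pachl \cite{ambitable}.

For locally compact groups the two statements are theorems of Lau
\cite{lau} and of Lau and Pym \cite{laupym}. Ferri and Neufang
\cite{ferrineufang} proved them for $\aleph_0$-bounded groups by the
factorization method of \cite{unified}. Pachl \cite{ambitable} called a
group \emph{ambitable} if it admits such a factorization, and obtained
both statements for the locally $\aleph_n$-bounded groups and several
other classes. Ferri, Neufang and Pachl \cite{fnp}, extending
\cite{budak}, showed that continuity at one point already determines the
centre when $\G$ has their property ($\dagger$): there is a single
neighbourhood of the identity whose covering number is the index of
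boundedness of $\G$. They asked whether ($\dagger$) can be dropped.

Factorization needs as many uniformly separated places in $\G$ as there
are finite patterns to be placed. This count breaks down when the
covering numbers of smaller and smaller balls increase to a cardinal of
countable cofinality, such as $\aleph_\omega$. Whether every
non-precompact group is ambitable is still open \cite{another}.

Here we determine the centre of $\GL$ without ambitability. We prove that
\[
\Lambda(\GL)=\widehat\G
\]
for every topological group $\G$ whose index of boundedness is smaller
than every measurable cardinal (Corollary~\ref{cor:main}). This answers
Question~3 of \cite{ambitable} for all groups of non-measurable size.
The idea is that a central element $p$ can be approximated, uniformly
over all translates of a given function, by finitely many elements of
$\G$. Their inverses then move all points of $\G$ in a controlled way,
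however many points there are. The price is that the control applies only
to functions uniformly continuous on both sides, and a Baire category
argument is needed to get by with those.

We now fix the notation. Groups are Hausdorff with identity $e$, and
functions are real-valued. Let $\rp$ be the set of bounded continuous
right-invariant pseudometrics on $\G$. For $\Delta\in\rp$, let
$\Lip(\Delta)$ consist of the bounded functions $f$ on $\G$ with
$|f(x)-f(y)|\le\Delta(x,y)$, and let $\BLip(\Delta)$ consist of those with
values in $[0,1]$. The union of the sets $\Lip(\Delta)$ is the algebra
$\luc(\G)$, whose spectrum is $\GL$. Put $\check f(x)=f(x^{-1})$ and
\[
\uc=\{f\in\luc(\G):\check f\in\luc(\G)\}.
\]
Both algebras are lattices, invariant under left and right translations.

We regard $\G$ as a dense subset of $\GL$ and write $f(\xi)$ for the value
at $\xi\in\GL$ of the continuous extension of $f\in\luc(\G)$. A non-strict
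inequality between such functions which holds on $A\subseteq\G$ holds on
the closure $\overline A$ in $\GL$. \emph{Suprema and limits of functions
are always taken pointwise on $\G$, and only then extended to $\GL$.}
The supremum of the empty family is $0$.

The product in $\GL$, written as juxtaposition, is given by
\[
f(\xi\eta)=(\eta\bullet f)(\xi),\qquad
(\eta\bullet f)(z)=\lim_{x\to\eta}f(zx)\quad(z\in\G),
\]
where $x$ runs through $\G$; see \cite{redbook}. If $f\in\Lip(\Delta)$ then
$\eta\bullet f\in\Lip(\Delta)$, and for $x\in\G$ the function $x\bullet f$
is a right translate of $f$. The maps $\xi\mapsto\xi\eta$ are continuous.

\begin{definition}
{\rm The \emph{topological centre} $\Lambda(\GL)$ is the set of $p\in\GL$
for which the map $\eta\mapsto p\eta$ is continuous on $\GL$.}
\end{definition}

Let $p\in\Lambda(\GL)$ and $f\in\luc(\G)$. Then $x\mapsto f(px)$ belongs to
$\luc(\G)$. Moreover, for every family $(x_i)$ in $\G$ and every
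ultrafilter $\U$ on its index set,
\begin{equation}\label{eq:central}
\text{the function }z\mapsto\lim_{\U}f(zx_i)
\text{ takes at $p$ the value }\lim_{\U}f(px_i).
\end{equation}
Indeed, this function is $\eta\bullet f$ for $\eta=\lim_\U x_i$.

Each $\Delta\in\rp$ extends to a pseudometric on $\GL$ by
\[
\Delta(\xi,\eta)=\sup\{|f(\xi)-f(\eta)|:f\in\Lip(\Delta)\}.
\]
For $x\in\G$ we have $\Delta(\xi x,\eta x)=\Delta(\xi,\eta)$, and
$\Delta(\cdot,x)$ is continuous on $\GL$. We call $p$
\emph{$\Delta$-Cauchy} if $\Delta(p,\G)=0$; equivalently, if $p$ has
neighbourhoods whose traces on $\G$ have arbitrarily small
$\Delta$-diameter. The completion $\widehat\G$ consists of the points that
are $\Delta$-Cauchy for every $\Delta\in\rp$. The inclusions
$\widehat\G\subseteq\UMeas(\G)\subseteq\Lambda(\lu)$ hold in every group
\cite[sec.~5]{ambitable}, so $\widehat\G\subseteq\Lambda(\GL)$.

Section~\ref{sec:approx} describes the behaviour of right translations by
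$a^{-1}$ as $a\in\G$ tends to a central element.
Section~\ref{sec:centre} uses these translations to prove the reverse
inclusion.

\section{The approximation theorems}\label{sec:approx}

Two cardinal numbers govern the argument, one attached to the group and
one to a point of its compactification.

\begin{definition}
{\rm The \emph{index of boundedness} $\mathfrak B_\G$ is the least infinite
cardinal $\kappa$ such that $\G$ has a $\Delta$-dense subset of cardinality
at most $\kappa$ for every $\Delta\in\rp$.

For $p\in\GL\setminus\widehat\G$, the \emph{additivity} $\theta(p)$ is the
least cardinality of a set $\F$, contained in $\BLip(\Delta)$ for some
$\Delta\in\rp$, such that $f(p)=0$ for all $f\in\F$ and $(\sup\F)(p)>0$.}
\end{definition}

An uncountable cardinal $\kappa$ is \emph{measurable} if it carries a
non-principal $\kappa$-complete ultrafilter. Measurable cardinals are
strong limits, and the completeness of any countably complete
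non-principal ultrafilter is a measurable cardinal \cite[Ch.~10]{jech}.

\begin{lemma}\label{lem:additivity}
Let $p\in\GL\setminus\widehat\G$ and $\theta=\theta(p)$.
\begin{itemize}
\item[{\rm(i)}] $\theta$ is a well-defined infinite regular cardinal, and
$\theta\le\mathfrak B_\G$.
\item[{\rm(ii)}] If $\Delta\in\rp$ and $\G$ has a $\Delta$-dense subset of
cardinality less than $\theta$, then $p$ is $\Delta$-Cauchy.
\item[{\rm(iii)}] There are $\Delta_0\in\rp$ and functions
$j_\beta\in\BLip(\Delta_0)$, $\beta<\theta$, such that $j_\beta(p)=1$ for all
$\beta$ and $\lim_{\beta\to\theta}j_\beta(z)=0$ for all $z\in\G$.
\end{itemize}
\end{lemma}

\begin{proof}
If $p$ is not $\Delta$-Cauchy, rescale $\Delta$ so that $\Delta(p,\G)\ge1$.
The functions $(1-\Delta(\cdot,z))^+$, with $z$ in a $\Delta$-dense set,
vanish at $p$ and have supremum $1$. This gives (ii), the existence of
$\theta$, and $\theta\le\mathfrak B_\G$. Finite suprema commute with
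evaluation at $p$, so $\theta$ is infinite.

Let $\{f_\alpha:\alpha<\theta\}\subseteq\BLip(\Delta)$ witness the definition
of $\theta$. Put $\varphi_\beta=\sup_{\alpha<\beta}f_\alpha$ and
$c=\varphi_\theta(p)>0$. We have $\varphi_\beta(p)=0$ for $\beta<\theta$, and
any cofinal family of these functions has supremum $\varphi_\theta$. Hence
$\theta$ is regular. For (iii) take $\Delta_0=2\Delta/c$ and
$j_\beta=\min\{1,(\varphi_\theta-\varphi_\beta)/c\}$.
\end{proof}

\emph{From here to the end of the proof of Theorem~\ref{th:main} we fix
$p\in\Lambda(\GL)\setminus\widehat\G$, together with $\theta$, $\Delta_0$ and
$j_\beta$ as in Lemma~\ref{lem:additivity}.} In limits $a\to p$, the variable
$a$ runs through $\G$. For $f\in\uc$ define
\[
Tf(z)=\check f(pz^{-1})=\lim_{a\to p}f(za^{-1})\qquad(z\in\G).
\]
The operator $T$ is linear, preserves constants and finite lattice
operations, and maps $\Lip(\Delta)\cap\uc$ into $\Lip(\Delta)$.

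\begin{lemma}\label{lem:inverse}
\begin{itemize}
\item[{\rm(i)}] $Tf(\xi)=\lim_{a\to p}f(\xi a^{-1})$ for all $f\in\uc$ and
$\xi\in\GL$.
\item[{\rm(ii)}] Let $\F\subseteq\uc$ be finite, $n\ge1$ and $\eps>0$, and let
$B\subseteq\G$ satisfy $p\in\overline{B^{-1}}$. There is a finite set
$Y\subseteq B$ such that for any $z_1,\dots,z_n\in\G$ some $y\in Y$ satisfies
\[
|f(z_iy)-Tf(z_i)|<\eps\qquad(f\in\F,\ i\le n).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Take a net $z_\gamma\to\xi$ in $\G$ such that $z_\gamma^{-1}$ converges to some
$\eta\in\GL$. Then $f(\xi a^{-1})=\check f(a\eta)$ for $a\in\G$. As $a\to p$
this tends to $\check f(p\eta)$, which equals
$\lim_\gamma\check f(pz_\gamma^{-1})=Tf(\xi)$ because $p$ is central. This
proves (i). By (i), the open sets
\[
\{(\xi_1,\dots,\xi_n):|f(\xi_iy)-Tf(\xi_i)|<\eps\text{ for }f\in\F,\ i\le n\},
\qquad y\in B,
\]
cover the compact space $(\GL)^n$, and (ii) follows.
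\end{proof}

The first approximation theorem says that, when $\theta$ is countable, the
limit in (i) at $\xi=p$ is uniform in $f$. Its proof is a gliding hump
construction which plays two sequences of translations against each other.

\begin{theorem}\label{th:countable}
If $\theta=\aleph_0$, then for every $\Delta\in\rp$
\[
\lim_{a\to p}\ \sup\{|f(pa^{-1})-Tf(p)|:f\in\Lip(\Delta)\cap\uc\}=0.
\]
\end{theorem}

\begin{proof}
Suppose not. Enlarging $\Delta$, we may assume that $\Delta\ge\Delta_0$ and
that there is $B\subseteq\G$, with $p\in\overline{B^{-1}}$, such that for each
$y\in B$ some $f\in\Lip(\Delta)\cap\uc$ satisfies $f(py)-Tf(p)>4$. Choose an
ultrafilter $\U$ on $B$ with $\lim_\U y^{-1}=p$, and put $\pi=\lim_\U py$. By
Lemma~\ref{lem:inverse}(i),
\begin{equation}\label{eq:Ulimit}
Tf(\xi)=\lim_\U f(\xi y)\qquad(f\in\uc,\ \xi\in\GL).
\end{equation}
In particular $Tf(p)=f(\pi)$, so $\Delta(py,\pi)>4$ for all $y\in B$.

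Let $\N$ be the set of functions in $\BLip(\Delta)$ that vanish on a
neighbourhood of $\pi$. It is closed under finite maxima. If
$\Delta(\xi,\pi)>1$, some member of $\N$ equals $1$ at $\xi$: take
$f\in\Lip(\Delta)$ with $f(\xi)-f(\pi)>1$ and use
$\min\{1,(1+f-f(\xi))^+\}$. When $\xi=py$ with $y\in B$, this function can be
taken in $\N\cap\uc$.

There is $u\in\BLip(\Delta)$ with $u(p)=0$ such that, for all $\xi\in\GL$,
\begin{equation}\label{eq:u}
u(\xi)<1\quad\Longrightarrow\quad\{y\in B:\Delta(\xi y,\pi)>1\}\in\U .
\end{equation}
To see this, call $\xi$ exceptional if the conclusion fails. If there is no
exceptional point, let $u=0$. Otherwise fix one, $\xi_0$. By right
invariance, every exceptional point is within $\Delta$-distance $2$ of
$\xi_0$, while $\Delta(p,\xi_0)>3$. Choose $f\in\Lip(\Delta)$ with $f(p)=0$ and
$f(\xi_0)>3$, and let $u=\min\{1,f^+\}$.

\smallskip
\emph{Step 1: the construction.}
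We define increasing sequences $g_n\in\N\cap\uc$ and $w_n\in\N$ with
$g_n\le w_n$, starting from $g_1=w_1=0$. Suppose they are known up to $n$.
The set $B_n=\{y\in B:w_n(py)=0\}$ belongs to $\U$. By
Lemma~\ref{lem:inverse}(ii) there is a finite $Y_n\subseteq B_n$ such that,
for every $E\subseteq\G$ with $|E|\le n$, some $y\in Y_n$ satisfies
\begin{equation}\label{eq:block}
|g_m(zy)-Tg_m(z)|<1/n\qquad(z\in E,\ m\le n).
\end{equation}
Consider the finite set
\[
D_n=\{py'y^{-1}:y,y'\in Y_n\}\cup\{\pi y^{-1}:y\in Y_n\}.
\]
By \eqref{eq:Ulimit} and \eqref{eq:u} we can choose $t_n\in B_n$, and then
$v_n\in\N$, such that for every $\xi\in D_n$
\[
g_n(\xi t_n)<Tg_n(\xi)+1/n,\qquad\text{and}\qquad
v_n(\xi t_n)=1\ \text{ if }u(\xi)<1 .
\]
Define functions in $\BLip(\Delta)$ by
\begin{align*}
b_n(z)&=\max\{g_n(zt_n),\ j_n(z),\ 1-v_n(zt_n)\},\\
c_n&=\tfrac12\bigl(b_n-\max\{Tg_n,\,j_n,\,u\}-1/n\bigr)^+,\\
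d_n(z)&=\max\{c_n(zy^{-1}):y\in Y_n\}.
\end{align*}
The expression in parentheses is strictly negative on $D_n$, so $c_n$
vanishes on a neighbourhood of $D_n$. Consequently $d_n\in\N$, and
$d_n(py)=0$ for $y\in Y_n$. Finally choose $g_{n+1}\ge g_n$ in $\N\cap\uc$ with
$g_{n+1}(py)=1$ for all $y\in Y_n\cup\{t_n\}$, and put
$w_{n+1}=\max\{w_n,g_{n+1},v_n,d_n\}$.

Let $I=\{(n,y):n\ge1,\ y\in Y_n\}$. For $i=0,1$ there is an ultrafilter $\V_i$
on $I$ which contains, for each finite $E\subseteq\G$ and each $n_0$, the set
of pairs $(n,y)$ such that $n\ge n_0$, $n\equiv i\pmod 2$ and
\eqref{eq:block} holds.

\smallskip
\emph{Step 2: the function $\tau=\sup_nTg_n$ vanishes at $p$.}
Put $k_m=\min\{g_{m+1},1-g_m\}$ and
\[
F_i=\sup_{m\not\equiv i}k_m,\qquad \tau_i=\sup_{m\not\equiv i}Tk_m .
\]
If $n\equiv i$ then $F_i\le\max\{g_n,1-g_{n+1}\}$, so $F_i(py)=0$ for
$y\in Y_n$. On the other hand \eqref{eq:block} gives
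$\lim_{\V_i}F_i(zy)\ge\tau_i(z)$ for all $z\in\G$. Hence $\tau_i(p)=0$ by
\eqref{eq:central}.

Suppose that $z\in\G$ and $0<s<\min\{\tau(z),1/2\}$. For the least $m$ with
$Tg_{m+1}(z)>s$ we have $Tk_m(z)>s$. Thus
$\min\{\tau,1/2\}\le\max\{\tau_0,\tau_1\}$, and $\tau(p)=0$.

\smallskip
\emph{Step 3: the contradiction.}
Define
\begin{align*}
H&=\sup_m\ \min\{g_{m+1},\ 1-w_m,\ 1-d_m\},\\
H'&=\sup_m\ \min\{g_{m+1},\ 1-w_m,\ t_m^{-1}\bullet j_m\}.
\end{align*}
The terms with $m=n$ show that $H(py)=1$ for $y\in Y_n$ and that
$H'(pt_n)=1$. Considering separately the terms with $m<n$, $m=n$ and $m>n$,
we get for $z\in\G$ and $y\in Y_n$
\[
H(zy)\le\max\{g_n(zy),\,1-c_n(z)\},\qquad H'(zt_n)\le b_n(z).
\]
Let $c=\lim_{\V_0}c_n\in\BLip(\Delta)$. By \eqref{eq:block}, the definition of
$c_n$, and the fact that $j_n(z)\to0$,
\begin{align*}
\lim_{\V_0}H(zy)&\le\max\{\tau(z),\,1-c(z)\},\\
\lim_{\V_0}H'(zt_n)&\le2c(z)+\max\{\tau(z),\,u(z)\}
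\end{align*}
for all $z\in\G$. By \eqref{eq:central} both left-hand sides take the value
$1$ at $p$. Since $\tau(p)=u(p)=0$, the first inequality gives $c(p)=0$ and
the second gives $c(p)\ge1/2$.
\end{proof}

Recall that a bounded function on a group is \emph{almost periodic} if its
left translates form a totally bounded set in the supremum norm. This is
equivalent to the same condition on right translates \cite[18.1]{hr}, so
$\check f$ is almost periodic whenever $f$ is.

\begin{corollary}\label{cor:countable}
If $\theta=\aleph_0$, then $\inf_{y\in\G}f(\xi y)\le f(p)$ for all $f\in\uc$
and $\xi\in\GL$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:countable}, applied to the right translates of $f$, the
limit
\[
Pf(x)=\lim_{a\to p}f(pa^{-1}x)=T(x\bullet f)(p)
\]
is uniform in $x\in\G$. Each function $x\mapsto f(pa^{-1}x)$ is in
$\luc(\G)$, hence so is $Pf$. Replacing $x$ by $ax$ we obtain
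\begin{equation}\label{eq:P}
\lim_{a\to p}\ \sup_{x\in\G}|Pf(ax)-f(px)|=0 .
\end{equation}
Therefore $p$ is $\rho$-Cauchy for the pseudometric $\rho\in\rp$ given by
$\rho(y,y')=\sup_x|Pf(yx)-Pf(y'x)|$.

We claim that $\G$ is $\rho$-totally bounded, that is, $Pf$ is almost
periodic. Otherwise there are $r>0$ and $a_n\in\G$ with
$\rho(a_m,a_n)\ge2r$ for $m\ne n$. Choose $a\in\G$ with $\rho(p,a)<r$, and
put $x_n=a^{-1}a_n$ and $W=\{\eta\in\GL:\rho(\eta,a)<r\}$. Take
$k\in\luc(\G)$ with $0\le k\le1$, $k(p)=1$ and $k=0$ outside $W$. Let
\[
F=\sup_n\ x_n^{-1}\bullet\min\{k,j_n\}.
\]
Then $F(px_n)=1$ for all $n$. But if $z\in W\cap\G$ then
$zx_nx_m^{-1}\notin W$ for $m\ne n$, so $F(zx_n)\le j_n(z)\to0$. This
contradicts \eqref{eq:central} and proves the claim.

Now put $s=\inf_yf(\xi y)$. By the claim for $\check f$, the function
\[
h(z)=P\check f(z^{-1})=\lim_{a\to p}Tf(za)
\]
is almost periodic. The limit is uniform in $z$, so
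Lemma~\ref{lem:inverse}(i) gives
$h(\xi x)=\lim_{a\to p}Tf(\xi xa)\ge s$ for all $x\in\G$. The function
$x\mapsto h(\xi x)$ is a pointwise, hence uniform, limit of left translates
of $h$. Thus $h\ge s$ on $\G$, and in particular
\[
s\le h(e)=Tf(p).
\]
Replacing $f$ by $a\bullet f$ does not change $s$, so $s\le Pf(a)$ for all
$a\in\G$. Letting $a\to p$ and using \eqref{eq:P}, we get $s\le f(p)$.
\end{proof}

We turn to uncountable $\theta$. The next lemma is the only place where
measurable cardinals enter. It combines the classical argument of Ulam with
the three-set lemma \cite{katetov}: if a map $\gamma:X\to X$ has no fixed
point, then $X$ is the union of three sets $B$, each satisfying
$\gamma[B]\cap B=\emptyset$.

\begin{lemma}\label{lem:ulam}
Let $\theta$ be uncountable and not measurable, and let $\Delta\in\rp$. There
do not exist an increasing family $(g_\beta)_{\beta<\theta}$ in
$\BLip(\Delta)$ and elements $x_\beta\in\G$ such that $g_\beta(px_\beta)=0$ and
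$g_{\beta+1}(px_\beta)=1$ for all $\beta<\theta$.
\end{lemma}

\begin{proof}
Suppose that they exist. We may assume $\Delta\ge\Delta_0$. Put
\[
f_\beta=\min\{g_{\beta+1},\ 1-g_\beta,\ x_\beta^{-1}\bullet j_\beta\},\qquad
C_\beta=\{z\in\G:f_\beta(z)>2/3\},
\]
and $F_B=\sup_{\beta\in B}f_\beta$ for $B\subseteq\theta$. If $\alpha<\beta$
then $g_\beta>2/3$ on $C_\alpha$ and $g_\beta<1/3$ on $C_\beta$, so
$\Delta(C_\alpha,C_\beta)\ge1/3$. Let $\U$ be an ultrafilter on $\theta$
containing all final segments, and let $\eta=\lim_\U x_\beta$. Since
$f_\beta(px_\beta)=1$, \eqref{eq:central} gives
\begin{equation}\label{eq:FB}
(\eta\bullet F_B)(p)=1\qquad(B\in\U).
\end{equation}
Hence $p\in\overline A$, where $A=\{z\in\G:F_\theta(z\eta)>2/3\}$.

For $z\in A$ there is a map $\gamma_z:\theta\to\theta$ such that
$zx_\beta\in C_{\gamma_z(\beta)}$ for $\U$-almost all $\beta$. As
$f_\beta(zx_\beta)\le j_\beta(z)\to0$, we can choose $\gamma_z$ without fixed
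points. Call $z$ and $z'$ equivalent if $\gamma_z=\gamma_{z'}$ $\U$-almost
everywhere, and let $A_i$, $i\in I$, be the equivalence classes. Then
$|I|\le2^\theta$. By right invariance, distinct classes are at
$\Delta$-distance at least $1/3$.

For $J\subseteq I$ put $A_J=\bigcup_{i\in J}A_i$ and
$\chi_J=\sup_{z\in A_J}(1/3-\Delta(\cdot,z))^+$. If $p\in\overline{A_J}$ then
$\chi_J(p)=1/3$ and $\chi_{I\setminus J}(p)=0$. It follows that
\[
\{J:p\in\overline{A_J}\}=\{J:\chi_J(p)>0\}
\]
is an ultrafilter on $I$, and it is $\theta$-complete by the definition of
$\theta$. If it were non-principal, its completeness would be a measurable
cardinal $\kappa$ with $\theta\le\kappa\le2^\theta$. Since $\kappa$ is a strong
limit, this would force $\kappa=\theta$. So $p\in\overline{A_i}$ for some $i$.

Fix $z_0\in A_i$. The three-set lemma gives $B\in\U$ with
$\gamma_{z_0}[B]\cap B=\emptyset$. For every $z\in A_i$ and $\U$-almost all
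$\beta$, the point $zx_\beta$ lies in $C_{\gamma_{z_0}(\beta)}$, and therefore
in no $C_\alpha$ with $\alpha\in B$. Thus $\eta\bullet F_B\le2/3$ on $A_i$,
contrary to \eqref{eq:FB}.
\end{proof}

\begin{theorem}\label{th:uncountable}
Let $\theta$ be uncountable and not measurable. For every $\Delta\in\rp$ and
$\eps>0$ there are $x_0\in\G$ and a neighbourhood $W$ of $p$ such that
\[
|Tf(z)-f(px_0)|\le\eps\qquad(z\in W\cap\G,\ f\in\Lip(\Delta)\cap\uc).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: for every $\Delta\in\rp$, the pseudometric
$\Delta_p(x,y)=\Delta(px,py)$ belongs to $\rp$, and $\G$ has a
$\Delta_p$-dense subset of cardinality less than $\theta$.}

We first show that $\Delta(px,p)\to0$ as $px\to p$ in $\GL$. If not, then
after rescaling $\Delta$ every neighbourhood of $p$ contains a point $px$ with
$\Delta(px,p)>1$. Construct an increasing family $(g_\beta)_{\beta<\theta}$ in
$\BLip(\Delta)$, vanishing at $p$, as follows. Let $g_0=0$. At limit ordinals
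take suprema, which vanish at $p$ by the definition of $\theta$. Given
$g_\beta$, choose $x_\beta$ with $g_\beta(px_\beta)<1/2$ and
$\Delta(px_\beta,p)>1$, and then choose $g_{\beta+1}\ge g_\beta$ with
$g_{\beta+1}(p)=0$ and $g_{\beta+1}(px_\beta)=1$. The functions
$(2g_\beta-1)^+$ contradict Lemma~\ref{lem:ulam}.

Since $x\mapsto px$ is continuous, it follows that $\Delta_p\in\rp$. It also
follows that for each $r>0$ there is $h\in\luc(\G)$ with $0\le h\le1$,
$h(p)=1$, and $h(px)=0$ whenever $\Delta(px,p)>r$. Suppose that elements
$x_\beta$, $\beta<\theta$, had mutual $\Delta_p$-distances greater than $r$.
Then $h(px_\beta x_\alpha^{-1})=0$ for $\alpha<\beta$. By the definition of
$\theta$, the functions $g_\beta=\sup_{\alpha<\beta}x_\alpha^{-1}\bullet h$ would
satisfy $g_\beta(px_\beta)=0$, while $g_{\beta+1}(px_\beta)=1$. This again
contradicts Lemma~\ref{lem:ulam}. So all $r$-separated sets have cardinality
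less than $\theta$. As $\theta$ is regular and uncountable, Step~1 follows.

\smallskip
Now fix $\Delta$ and $\eps\in(0,1)$. Let $\mathcal H$ be the set of
$g\in\Lip(\Delta)$ such that $\{x\bullet g:x\in\G\}$ has a norm-dense subset of
cardinality less than $\theta$. It is closed under right translations. It
contains $Tf$ for every $f\in\Lip(\Delta)\cap\uc$. Indeed, if
$\check f\in\Lip(\Delta')$ then
\[
|Tf(zx)-Tf(zy)|=|\check f(px^{-1}z^{-1})-\check f(py^{-1}z^{-1})|
\le\Delta'_p(x^{-1},y^{-1}),
\]
and Step~1 applies to $\Delta'$.

\smallskip
\emph{Step 2: there is $x_0\in\G$ such that $|g(px_0)-g(e)|\le\eps/2$ for all
$g\in\mathcal H$.}

Let $X\subseteq\G$ be $\Delta_p$-dense with $|X|<\theta$. If no element of $X$
has this property, choose $g_x\in\mathcal H$ for $x\in X$ with
$|g_x(px)-g_x(e)|>\eps/2$. By regularity, the set $\mathcal H_0$ of all right
translates of all the $g_x$ has a norm-dense subset of cardinality less than
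$\theta$. Hence
\[
\sup_{g\in\mathcal H_0}\min\{1,|g-g(p)|\}
\]
vanishes at $p$, and is therefore less than $\eps/4$ at some $z\in\G$. Taking
$g=z^{-1}\bullet g_x$, we get $|g_x(e)-g_x(pz^{-1})|<\eps/4$ for all $x\in X$.
This is a contradiction when $x\in X$ satisfies $\Delta_p(x,z^{-1})<\eps/4$.

\smallskip
\emph{Step 3.}
By Step~1 and Lemma~\ref{lem:additivity}(ii), $p$ is Cauchy for the
pseudometric $(z,a)\mapsto\Delta_p(x_0z,x_0a)$, which belongs to $\rp$. So $p$
has a neighbourhood $W$ such that
\[
\Delta(px_0za^{-1},px_0)\le\eps/2\qquad(z,a\in W\cap\G).
\]
Let $f\in\Lip(\Delta)\cap\uc$ and $z\in W\cap\G$. Letting $a\to p$ and using
Lemma~\ref{lem:inverse}(i), we get $|Tf(px_0z)-f(px_0)|\le\eps/2$. Step~2 with
$g=z\bullet Tf$ gives $|Tf(px_0z)-Tf(z)|\le\eps/2$.
\end{proof}

\section{The topological centre of $\GL$}\label{sec:centre}

Two more lemmas lead to the main result. Since $p\notin\widehat\G$, we can fix
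$\Delta\in\rp$ with $\Delta(p,\G)\ge1$. Let
\[
\J=\{f\in\BLip(\Delta)\cap\uc:f(px)=0\text{ for all }x\in\G\}.
\]
This set is closed under right translations. For $z\in\G$ it contains
$(1-\Delta(\cdot,z))^+$, which is in $\uc$ because
$\Delta(y^{-1},z)=\Delta(e,zy)$. Thus $\sup\J=1$, and there is a least cardinal
$\lambda$ such that $(\sup\F)(p)>0$ for some $\F\subseteq\J$ of cardinality
$\lambda$. Clearly $\lambda$ is infinite.

Call a function \emph{small} if it is the supremum of fewer than $\lambda$
members of $\J$. Right translates and finite maxima of small functions are
small. Hence \emph{small functions vanish on $p\G$}. They need not belong to
$\uc$, and the first lemma makes up for this.

\begin{lemma}\label{lem:majorant}
If $\varphi$ is small and $\eps\in(0,1)$, there are $g\in\BLip(\Delta)\cap\uc$
and $x\in\G$ such that $\varphi\le g$ and $g(px)<\eps$.
\end{lemma}

\begin{proof}
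Let $\varphi=\sup\F$, where $\F\subseteq\J$ and $|\F|<\lambda$. If $\F$ is
finite, take $g=\varphi$. Otherwise let $\Sigma$ be the set of left-invariant
pseudometrics
\[
\sigma(y,y')=n\max_{f\in K}\ \sup_{z\in\G}|f(zy)-f(zy')|,
\]
where $n\ge1$ and $K\subseteq\F$ is finite and non-empty. Then
$|\Sigma|\le|\F|$. For $\sigma\in\Sigma$ put
\[
\varphi_\sigma(y)=\sup_{v\in\G}\bigl(\varphi(yv)-\sigma(e,v)\bigr)
=\sup_{y'\in\G}\bigl(\varphi(y')-\sigma(y,y')\bigr).
\]
The first formula shows that $\varphi\le\varphi_\sigma\in\BLip(\Delta)$, and
the second that $\varphi_\sigma$ is $1$-Lipschitz for $\sigma$. Since
$\F\subseteq\uc$, the pseudometric $\sigma(y^{-1},y'^{-1})$ belongs to $\rp$.
Therefore $\varphi_\sigma\in\uc$.

Suppose that $\varphi_\sigma(px)\ge\eps$ for all $\sigma$ and $x$. Then the
functions $\psi_\sigma=(\eps-\varphi_\sigma)^+$ belong to $\J$, and
\[
\Phi=\max\{\varphi,\ \sup_{\sigma\in\Sigma}\psi_\sigma\}
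\]
is small. Give $\G$ the auxiliary topology defined by $\Sigma$. Left
translations are homeomorphisms for it, and the balls
$\{y':\sigma(y,y')<1\}$ form a base at $y$. The set
$O=\{y\in\G:\Phi(y)>\eps/3\}$ is open in this topology, because $\Phi$ is a
supremum of continuous functions. It is also dense. Indeed, if
$\varphi\le\eps/3$ on the ball $\{y':\sigma(y,y')<1\}$, then
$\varphi_\sigma(y)\le\eps/3$, so $\psi_\sigma(y)\ge2\eps/3$ and $y\in O$.

For every finite $E\subseteq\G$ we can therefore choose a point $x_E$ in
$\bigcap_{z\in E}z^{-1}O$. Along an ultrafilter refining the order filter on
the finite subsets of $\G$, we have $\lim\Phi(zx_E)\ge\eps/3$ for all $z\in\G$.
By \eqref{eq:central}, $\lim\Phi(px_E)\ge\eps/3$. But $\Phi$ vanishes on
$p\G$. So some $\varphi_\sigma$ serves as $g$.
\end{proof}

\begin{lemma}\label{lem:avoid}
Suppose that $\theta$ is not measurable, and let $\eps\in(0,1)$. There is a
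neighbourhood $W$ of $p$ with the following property. For every small
$\varphi$ and every $n\ge1$ there is a finite $Y\subseteq\G$ such that for any
$z_1,\dots,z_n\in W\cap\G$ some $y\in Y$ satisfies $\varphi(z_iy)<\eps$ for all
$i\le n$.
\end{lemma}

\begin{proof}
Assume first that $\theta>\aleph_0$. Take $x_0$ and $W$ from
Theorem~\ref{th:uncountable} for $\Delta$ and $\eps/3$. Given $\varphi$, take
$g$ and $x$ from Lemma~\ref{lem:majorant} for $\eps/3$, and put
$f=(x_0^{-1}x)\bullet g$. Then $f(px_0)<\eps/3$, so $Tf<2\eps/3$ on $W\cap\G$.
Let $Y'$ be the set given by Lemma~\ref{lem:inverse}(ii) for $\{f\}$, $n$,
$\eps/3$ and $B=\G$. Since $\varphi(zyx_0^{-1}x)\le f(zy)$, the set
$Y=Y'x_0^{-1}x$ has the required property.

Now assume that $\theta=\aleph_0$; we show that $W=\GL$ works.
Lemma~\ref{lem:majorant}, together with Corollary~\ref{cor:countable} applied
to $x\bullet g$, yields
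\begin{equation}\label{eq:inf}
\inf_{y\in\G}\psi(\xi y)=0\qquad\text{for all small $\psi$ and all }\xi\in\GL .
\end{equation}
Let $\G$ act on $(\GL)^n$ by right multiplication in each coordinate. By
compactness it suffices to show that every orbit meets the open set
$\{(\xi_1,\dots,\xi_n):\max_i\varphi(\xi_i)<\eps\}$. If some orbit misses it,
then so does a minimal non-empty closed invariant set $M$. Thus $M$ is the
union of the $n$ closed sets
\[
M_i=\{(\xi_1,\dots,\xi_n)\in M:\varphi(\xi_i)\ge\eps\},
\]
and one of them, say $M_i$, has non-empty interior in $M$. By minimality and
compactness there is a finite $Q\subseteq\G$ such that each point of $M$ is
moved into $M_i$ by some element of $Q$. The function
$\psi=\max_{x\in Q}x\bullet\varphi$ is small, and $\psi(\xi_iy)\ge\eps$ for all
$(\xi_1,\dots,\xi_n)\in M$ and $y\in\G$. This contradicts \eqref{eq:inf}.
\end{proof}

We can now prove the main result. The transfinite placement of translates in
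the proof is modelled on the factorization method of
\cite{unified,ferrineufang,ambitable}. The finite sets of
Lemma~\ref{lem:avoid} take the place of the single translations used there.

\begin{theorem}\label{th:main}
Let $\G$ be any topological group. If $p\in\Lambda(\GL)$ does not belong to
$\widehat\G$, then $\theta(p)$ is a measurable cardinal.
\end{theorem}

\begin{proof}
Suppose that $\theta$ is not measurable. Choose $\F\subseteq\J$ of cardinality
$\lambda$ such that $u=\sup\F$ satisfies $c:=u(p)>0$. Replacing each $f\in\F$
by $\min\{f,c\}$, we may assume that $u\le c$. Put $\eps=c/3$ and take $W$ from
Lemma~\ref{lem:avoid}.

Choose $B\subseteq\lambda$ with $|B|=|\lambda\setminus B|=\lambda$. List the
pairs $(K,n)$, where $K\subseteq\F$ is finite and $n\ge1$, as
$(K_\beta,n_\beta)_{\beta<\lambda}$, so that every pair occurs with an index in
$B$ and with an index outside $B$. Put $u_\beta=\sup K_\beta$.

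We define finite sets $Y_\beta\subseteq\G$ and functions
$v_\beta\le v_\beta^*$ by recursion on $\beta<\lambda$. At stage $\beta$ let
\[
Q_\beta=\{e\}\cup\Bigl\{y^{-1}y':y,y'\in\bigcup_{\alpha<\beta}Y_\alpha\Bigr\},
\qquad
\varphi_\beta=\sup_{\alpha<\beta}v_\alpha^*,\qquad
\varphi_\beta^*=\sup_{x\in Q_\beta}x\bullet\varphi_\beta .
\]
Let $Y_\beta$ be given by Lemma~\ref{lem:avoid} for $\varphi_\beta^*$ and
$n_\beta$, and put
\[
v_\beta=\max_{y\in Y_\beta}y^{-1}\bullet u_\beta,\qquad
v_\beta^*=\sup_{x\in Q_\beta}x\bullet v_\beta .
\]
Each function introduced at stage $\beta$ is a supremum of right translates of
members of $\F$. There are finitely many of these if $\beta$ is finite, and at
most $|\beta|$ otherwise. So all these functions are small, as the recursion
requires, and all are bounded by $c$. Define $F,F^*\in\BLip(2\Delta)$ by
\[
F=\sup_{\beta\in B}\,(v_\beta-\varphi_\beta^*)^+,\qquad
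F^*=\sup_{\beta\in B}\,(v_\beta^*-\varphi_\beta)^+ .
\]

We claim that
\begin{equation}\label{eq:compare}
F(py)\le F^*(py')\qquad\text{for all }y,y'\in\bigcup_{\alpha<\lambda}Y_\alpha .
\end{equation}
Choose $\gamma<\lambda$ with $y,y'\in\bigcup_{\alpha<\gamma}Y_\alpha$, and let
$z\in\G$. For $\beta\ge\gamma$ both $y'^{-1}y$ and $y^{-1}y'$ are in $Q_\beta$,
so
\[
v_\beta(zy)\le v_\beta^*(zy'),\qquad \varphi_\beta^*(zy)\ge\varphi_\beta(zy').
\]
For $\beta<\gamma$ we have $v_\beta\le\varphi_\gamma$. Hence
$F(zy)\le\max\{\varphi_\gamma(zy),F^*(zy')\}$. As $\varphi_\gamma(py)=0$,
letting $z\to p$ proves \eqref{eq:compare}.

Let $E\subseteq W\cap\G$ and $K\subseteq\F$ be finite and non-empty. Take
$\beta\in B$ with $(K_\beta,n_\beta)=(K,|E|)$, and $y_{E,K}\in Y_\beta$ such that
$\varphi_\beta^*<\eps$ on $Ey_{E,K}$. Then
\begin{equation}\label{eq:lower}
F(zy_{E,K})\ge(\sup K)(z)-\eps\qquad(z\in E).
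\end{equation}
Next take $\beta\notin B$ with $(K_\beta,n_\beta)=(K,|E|)$, and choose
$y'_{E,K}\in Y_\beta$ in the same way. In the supremum defining $F^*$, the
terms with index below $\beta$ are at most $\varphi_\beta$, and those with
index above $\beta$ are at most $c-v_\beta$. Thus
\begin{equation}\label{eq:upper}
F^*(zy'_{E,K})\le\max\{\eps,\ c-(\sup K)(z)\}\qquad(z\in E).
\end{equation}

Let $\U$ be an ultrafilter refining the order filter on the pairs $(E,K)$. By
\eqref{eq:lower} and \eqref{eq:upper}, for every $z\in W\cap\G$,
\[
\lim_\U F(zy_{E,K})\ge u(z)-\eps,\qquad
\lim_\U F^*(zy'_{E,K})\le\max\{\eps,\,c-u(z)\}.
\]
Evaluating at $p$ by \eqref{eq:central} and using \eqref{eq:compare}, we obtain
\[
c-\eps\le\lim_\U F(py_{E,K})\le\lim_\U F^*(py'_{E,K})\le\eps,
\]
which is impossible since $\eps=c/3$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $\G$ be a topological group such that there is no measurable cardinal
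$\kappa\le\mathfrak B_\G$. Then
\[
\Lambda(\GL)=\widehat\G=\UMeas(\G)\cap\GL .
\]
Moreover $\Lambda(S)\cap\GL=\widehat\G$ for every subsemigroup $S$ of $\lu$
that contains $\GL$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{th:main} and
Lemma~\ref{lem:additivity}(i). For the second, note that
$\widehat\G\subseteq\Lambda(\lu)\cap\GL\subseteq\Lambda(S)\cap\GL
\subseteq\Lambda(\GL)$.
\end{proof}

The hypothesis holds in particular for all $\aleph_\omega$-bounded groups, the
first class left open in \cite{ambitable}, and for all groups smaller than the
first inaccessible cardinal. If there are no measurable cardinals, as is the
case in the constructible universe \cite{jech}, it holds for every topological
group. So the Lau--Pym theorem, with $\widehat\G$ in place of $\G$, extends to
all topological groups in such a universe, and a counterexample would prove
that a measurable cardinal exists.

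Groups with property ($\dagger$) and ambitable groups satisfy the conclusion
of Corollary~\ref{cor:main} whatever their size \cite{fnp,ambitable}. We do not
know whether the restriction on $\mathfrak B_\G$ can be removed for the other
groups. Our proof uses the multiplicativity of $p$ throughout, and it tests
continuity at points that depend on $p$. It therefore leaves open, for general
groups, the equality $\Lambda(\lu)=\UMeas(\G)$ and the question from \cite{fnp}
of whether one point determines the centre of $\GL$.

\end{document}
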